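\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}\newcommand{\ft}{\mathfrak t}
\newcommand{\Db}{\mathrm D^b}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
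\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{B-brane transport for non-abelian gauge groups with self-dual matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a class of Calabi--Yau gauged linear sigma models with non-abelian gauge group, of any rank and with any number of parameters. They need not be quasi-symmetric, and their phases may be strongly coupled. The class contains the Pfaffian--Grassmannian model and its symplectic and orthogonal relatives. We give an explicit recipe for the Fayet--Iliopoulos parameter space, and construct over it a local system of categories whose limits are the phases. We then prove that the K-theory of this local system is the monodromy of the hemisphere partition functions, and that our recipe gives exactly their singular locus.
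\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that a reductive group $G$ acts on a vector space $V$ with trivial determinant. Each character of $G$ gives a GIT quotient stack, called a \emph{phase}, and the pair $(G,V)$ defines a gauged linear sigma model. The physics of B-branes in this model \cite{HHP,HR} makes three predictions.
\begin{enumerate}
\item[(i)] There is a complex manifold $\cF$, the Fayet--Iliopoulos (FI) parameter space, in which the phases appear as limiting regions.
\item[(ii)] There is a local system of categories over $\cF$. In each limiting region it is the derived category of the phase, or a non-commutative substitute for it. In particular $\pi_1(\cF)$ acts on these categories.
\item[(iii)] Each brane has a central charge, given by an explicit integral called the hemisphere partition function \cite{HR,HO}. Transporting the brane along a path continues this function analytically.
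\end{enumerate}
Donovan and Segal \cite{DS} established (i) and (ii) for a family of torus actions, obtaining mixed braid groups. They remarked that they knew of no recipe for $\cF$ when $G$ is non-abelian. Halpern-Leistner and Sam \cite{HLS}, building on work of \v Spenko and Van den Bergh \cite{SV1}, later obtained (i) and (ii) for \emph{quasi-symmetric} representations satisfying a genericity condition. Quasi-symmetry means that the weights on each line sum to zero. For quasi-symmetric torus actions the result has been matched with the GKZ system \cite{Ki,SV2}. Versions of (iii) are also known for single abelian wall-crossings \cite{CIJ,AL} and for Grassmann flops \cite{PSW}.

Quasi-symmetry excludes the most characteristic non-abelian behaviour. In the Pfaffian--Grassmannian model of Hori and Tong \cite{HT}, one phase is \emph{strongly coupled}, meaning that it has non-abelian stabilizers of positive dimension. Moreover the single GIT wall hides three singular points, whose positions GIT cannot see. Windows for this model and its symplectic relatives were constructed in \cite{ADS,RS}. Eager, Hori, Knapp and Romo \cite{EHKR} have determined the rule for brane transport in this model and some others, by a physical analysis of integration contours (see also \cite{Kn}), and Donovan \cite{Do} constructed the corresponding equivalences for the Pfaffian--Grassmannian $3$-folds. Note that with one parameter $\pi_1(\cF)$ is free, so it is (iii) which says that a given action is the right one.

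In this paper we'll prove all three predictions for a class of models of this kind, with no bound on the rank of $G$ or on the dimension of $\cF$.

\subsection{Main result}

We call our examples \emph{self-dual models}; the full definition is in Section~\ref{sec.construction}. Roughly, we start with self-dual representations $V_j$ of groups $H_j$, each with a positive grading and each satisfying a regularity condition. We then gauge $\prod H_j$ together with a torus $A$ acting through the gradings. The only balancing condition is on the characters $\det V_j$, and if $A$ has rank one it is just the Calabi--Yau condition. The representation $V=\bigoplus V_j$ is usually far from quasi-symmetric.

We define $\cF$ as the complement of an explicit finite set of translated subtori in the dual torus of $A$. When the $H_j$ are semisimple, this accounts for all the FI parameters of the model. Otherwise it is a slice, on which the parameters of the $H_j$ are held at fixed unitary values.

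\begin{keythm}[Theorem~\ref{thm.local} and Proposition~\ref{prop.phases}]\label{A}
For every self-dual model there is a local system of categories $\cD$ over $\cF$, whose fibres are windows in $\Db([V/G])$. Near the limit for a phase $X$, restriction identifies $\cD$ with an explicit subcategory of $\Db(X)$, which is all of $\Db(X)$ if $X$ is Deligne--Mumford. Hence the categories of all the phases are equivalent, and $\pi_1(\cF)$ acts on each of them.
\end{keythm}

\begin{keythm}[Theorem~\ref{thm.analytic}]\label{B}
The hemisphere partition functions of a self-dual model continue analytically along every path in $\cF$. Their monodromy is the monodromy of $\cD$ on equivariant K-theory. For small R-charges it is non-trivial around every deleted subtorus, so $\cF$ cannot be enlarged.
\end{keythm}

For strongly coupled phases, the subcategory in Theorem~\ref{A} is the non-commutative resolution supplied by \cite{SV1}. To our knowledge, Theorem~\ref{B} has not previously been proved even for the Pfaffian--Grassmannian model.

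We say a few words about the method. A convex function attaches a real number, the \emph{height}, to each summand of the non-commutative resolution of $V_j/\!\!/H_j$. The convexity is of the kind used by Yang and Yang for the Bethe ansatz \cite{YY}. The heights let us define `intermediate phases' which do not come from GIT. We glue these from quotient categories, imitating the usual computation of cohomology on a toric variety (compare the slices of skeleta in \cite{HZ}). All relations in $\pi_1(\cF)$ then follow, as in \cite{DS}, by identifying neighbouring windows with one common category. For Theorem~\ref{B} the main step is a rotation of contours. It turns the partition function of a simple module into an integral over a compact polytope, and the height controls the maximum of the integrand.

\subsection{Outline}

\begin{itemize}
\item Section~\ref{sec.results} treats the basic example, and then defines our models and the space $\cF$.
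\item Section~\ref{sec.windows} constructs the complexes which relate neighbouring windows.
\item Section~\ref{sec.FI} studies the heights, and compares $\cF$ with the physicists' Coulomb branch calculation.
\item Section~\ref{sec.actions} proves Theorem~\ref{A}.
\item Section~\ref{sec.analytic} proves Theorem~\ref{B}.
\end{itemize}
The main notation is collected in Appendix~\ref{sec.notation}.

\section{Examples and results}\label{sec.results}

\subsection{The Pfaffian--Grassmannian example}\label{sec.rodland}

Let $G=\mathrm{GL}_2$ act on
$$V=(\C^2)^{\oplus7}\oplus(\det{}^{-1})^{\oplus7}.$$
One phase is a vector bundle over $\mathrm{Gr}(2,7)$, and the other is an Artin stack with $\mathrm{SL}_2$ stabilizers. Write the FI parameter as $t=\xi+2\pi i\theta$. The window at $\theta$ is generated by the bundles
$$P_{l,k}=\cO_V\otimes\Sym^l\C^2\otimes\det{}^k,\qquad l\in\{0,1,2\},\quad |\theta+k+l/2|\le 7/2 .$$
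As $\theta$ increases, $P_{l,k}$ leaves the window just as $P_{l,k-7}$ enters it. Two complexes join these bundles through the rest of the window, one exact on each phase. To transport $P_{l,k}$ we must declare one of them to be zero.

Our rule is to use the Grassmannian complex if
$$\xi>7\log\Big(2\cos\frac{\pi(l+1)}7\Big),$$
and the other complex if the reverse inequality holds. The threshold depends on $l$, so for some $\xi$ we are imposing relations from both phases at once. The rule breaks down at the three points
$$e^t=(-1)^{l+1}\Big(2\cos\frac{\pi(l+1)}7\Big)^7 .$$
In the co-ordinate $z=-e^{-t}$ these are the roots of $1-57z-289z^2+z^3$, the discriminant found by R\o dland \cite{Ro}. This association of three bundles with three points is the one predicted in the physics literature; see \cite{EHKR,Do}.

\subsection{Statement of results}

\subsubsection{Construction}\label{sec.construction}

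Let $G$ be a connected reductive group acting on $V\neq0$, and let $\kappa\colon G\to\C^*$ be a surjective character with connected kernel $H$. Choose a central rational cocharacter $e$ with $\kappa(e)=1$, and an element $\delta\in X^*(H)_\R$. If $H$ is semisimple then $e$ is unique and $\delta=0$.

Fix a maximal torus and positive roots, with Weyl group $W$ and half-sum $\rho$. Let $\fh$ be the real cocharacter space of the maximal torus of $H$. A weight $\mu$ of $G$ has a \emph{degree} $\mu(e)\in\mathbb Q$ and a restriction $\bar\mu\in\fh^*$, and we put
$$\hat\mu=\bar\mu+\rho+\delta .$$
The letter $\beta$ will run over the weights of $V$, with multiplicity, and $m_\beta=\beta(e)$. We call these data a \emph{block} if three conditions hold.
\begin{enumerate}
\item[(B1)] Every $m_\beta$ is positive, and each graded piece of $V$ is self-dual under $H$.
\end{enumerate}
So the weights with $\bar\beta\neq0$ come in pairs $(\bar\beta,m_\beta)=(\pm b_a,m_a)$. We put
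$$\Sigma=\sum_a[-\tfrac12,\tfrac12]\,b_a\subset\fh^* .$$
\begin{enumerate}
\item[(B2)] The points of $V$ with closed $H$-orbit and trivial $H$-stabilizer form a non-empty set whose complement has codimension at least $2$.
\item[(B3)] No weight $\mu$ has $\hat\mu\in\partial\Sigma$, and some dominant weight has $\hat\mu\in\Sigma$.
\end{enumerate}
Condition (B2) is the genericity of \cite{SV1}, and it implies that the $b_a$ span $\fh^*$. A dominant weight $\mu$ is \emph{admissible} if $\hat\mu\in\Sigma$. There are finitely many of these modulo $\Z\kappa$. We write $\det V=N\kappa$.

\begin{eg}\label{eg.blocks}
The following are blocks.
\begin{enumerate}
\item $G=\C^*$ acting with positive weights, and $H$ trivial.
\item $G=\mathrm{GSp}_{2k}$ acting on $n$ copies of $\C^{2k}$, for odd $n>2k$.
\item $G=\mathrm{SO}_k\times\C^*$ acting on $n$ copies of $\C^k$, for $n-k$ positive and odd.
\item $G=\mathrm{SL}_2\times\C^*$ acting on any positively graded representation which satisfies (B2) and whose positive $\mathrm{SL}_2$-weights have odd sum at least $3$.
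\end{enumerate}
The parity conditions in (2) and (3) are Hori's regularity conditions \cite{Ho}. There are many more examples in which $H$ has a centre. Indeed, if no facet of $\Sigma$ is parallel to $X^*(H)_\R$, then the first half of (B3) holds for generic $\delta$.
\end{eg}

Now take blocks $(G_j,V_j)$ for $1\le j\le p$, and set
$$\tilde G=\prod G_j,\qquad H=\prod H_j,\qquad V=\bigoplus V_j .$$
Choose a subtorus $A$ of $\tilde G/H=(\C^*)^p$, and let $G\subset\tilde G$ be its preimage. Let $\fa$ be the real cocharacter space of $A$. Let $\ell_j\in\fa^*$ be the restriction of $\kappa_j$, and put $d_j=N_j\ell_j$. We call $(G,V)$ a \emph{self-dual model} if the $\ell_j$ are non-zero and
\begin{equation}\label{eq.CY}
\sum_{d_j\in L}d_j=0\quad\text{for every line $L\subset\fa^*$ through the origin.}
\end{equation}
We'll use the surjection
$$Q\colon\R^p\to\fa^*,\qquad Q(x)=\sum x_j\ell_j,$$
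and the lattice $M=\Z^p\cap\ker Q$ of characters of $\tilde G/G$.

A weight $\mu=(\mu_j)$ of $\tilde G$ is admissible if every $\mu_j$ is. It has a degree $\deg\mu=\sum\mu_j(e_j)\ell_j\in\fa^*$. We write $U_\mu$ for the irreducible representation and $P_\mu=\cO_V\otimes U_\mu$ for the vector bundle. Put
$$\nabla=\sum_j[-\tfrac14,\tfrac14]\,d_j\subset\fa^* .$$
For $\theta\in\fa^*$, the \emph{window} at $\theta$ is the thick subcategory
$$\cW_\theta=\big\langle\,P_\mu\ :\ \mu\text{ admissible},\ \theta+\deg\mu\in\nabla\,\big\rangle .$$
We can take this inside either $\Db([V/G])$ or $\Db([V/\tilde G])$. Our categorical arguments apply to both, since
\begin{equation}\label{eq.orbit}
\Hom_G(E,E')=\bigoplus_{m\in M}\Hom_{\tilde G}(E,E'\otimes m).
\end{equation}

\subsubsection{The recipe}\label{sec.recipe}

For a single block, consider the function
$$Y(s)=\sum_\beta\beta(e+is)\log\beta(e+is),\qquad s\in\fh,$$
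using principal logarithms. It is real by (B1). For an admissible weight $\mu$ we define
\begin{equation}\label{eq.c}
c(\mu)=-\max_{s\in\fh}\big(Y(s)+2\pi\hat\mu(s)\big).
\end{equation}
The maximum exists by Lemma~\ref{lem.height}. For a self-dual model, the \emph{heights} are
$$h_j(\mu_j)=c(\mu_j)-N_j\log\|\ell_j\|\in\R,\qquad h(\mu)=\sum_jh_j(\mu_j)\,\ell_j\in\fa^* .$$
Here $\|\cdot\|$ is any norm, and by \eqref{eq.CY} the choice does not affect $h(\mu)$. The heights depend only on $\bar\mu$, so they take finitely many values.

Let $\lambda\in\fa$ be a primitive outward normal to a facet of $\nabla$, and let $\mu$ be admissible. These determine a real hyperplane in $\fa^*$ and a complex hyperplane in $\fa^*_\C$:
\begin{align*}
\mathrm{Wall}_{\lambda,\mu}&=\{\theta\ :\ \lambda(\theta+\deg\mu)=\max\nolimits_\nabla\lambda\},\\
\cH_{\lambda,\mu}&=\{\xi+2\pi i\theta\ :\ \theta\in\mathrm{Wall}_{\lambda,\mu},\ \lambda(\xi)=\lambda(h(\mu))\}.
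\end{align*}
Both arrangements are locally finite and periodic. We call the real hyperplanes \emph{walls}, and the components of their complement \emph{alcoves}. Our recipe for the FI parameter space is
$$\tilde\cF=\fa^*_\C-\bigcup\cH_{\lambda,\mu},\qquad\qquad\cF=\tilde\cF\,/\,2\pi iX^*(A).$$

\subsubsection{Partition functions}\label{sec.partition}

Fix \emph{R-charges} $r_1,\dots,r_p>0$, and for $\tau\in\fa_\C$ put $u_j=r_j+\ell_j(\tau)$. Let $\ft=\fa\oplus\bigoplus\fh_j$, and define a contour
$$\gamma=\Big\{\,\sigma=\sum_ju_j(e_j-is_j)\ :\ \tau\in i\fa,\ s_j\in\fh_j\Big\}\ \subset\ \sum_jr_je_j+\ft_\C .$$
It is obtained from the standard contour $\sum r_je_j+i\ft$ by rotating the $\fh_j$ directions, without crossing any poles of the integrand below.

Let $\ch_{P_\mu}(\sigma)=\sum e^{2\pi i\nu(\sigma)}$, summed over the weights $\nu$ of $U_\mu$, and extend $\ch$ additively to complexes. The \emph{hemisphere partition function} \cite{HR,HO} of a $\tilde G$-equivariant complex $E$, with a $W$-invariant polynomial $f$ inserted, is
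\begin{equation}\label{eq.Z}
Z_t(E;f)=\int_\gamma f(\sigma)\prod_{\alpha>0}\alpha(\sigma)\sin\pi\alpha(\sigma)\ \prod_\beta\Gamma(\beta(\sigma))\ \ch_E(\sigma)\ e^{t(\tau)+2\pi i\delta(\sigma)}\,d\sigma .
\end{equation}
Here $\alpha$ runs over the positive roots, and $\delta=\sum\delta_j$ is extended by zero on the $e_j$. We'll see that the integral converges if $\theta$ lies in an alcove and $E\in\cW_\theta$. For $m\in\Z^p$ we have
\begin{equation}\label{eq.periodic}
Z_t(E\otimes m;f)=e^{2\pi i\,m\cdot r}\,Z_{t+2\pi iQ(m)}(E;f).
\end{equation}

\subsection{Future directions}

We do not treat arbitrary representations of reductive groups. If (B1) fails then the solutions of the Coulomb branch equations need not be real, and our convexity argument no longer applies. We also do not address faithfulness. Finally, we work without a superpotential. Our categorical constructions are linear over the invariant functions, so they should pass to matrix factorizations as in \cite{HLS}, but we don't carry this out here.

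\section{Window calculations}\label{sec.windows}

\subsection{A single block}

Fix a block $(G,V)$, and let $\cN\subset V$ be the nullcone for $H$. The $P_\mu$ are projective objects. Since the $m_\beta$ are positive, $\Hom(P_\mu,P_\nu)$ is $\C$ if $\mu=\nu$, and otherwise vanishes unless $\nu(e)>\mu(e)$.

Choose representatives for the admissible weights modulo $\Z\kappa$, let $U$ be the sum of the corresponding $U_\mu$, and put
$$R=\C[V]^H,\qquad\Lambda=(\End U\otimes\C[V])^H .$$
We need the following result of \v Spenko and Van den Bergh: \emph{$\Lambda$ is a non-commutative crepant resolution of $R$.} That is, $R$ is Gorenstein, and $\Lambda$ is the endomorphism ring of a reflexive $R$-module, is Cohen--Macaulay over $R$, and has finite global dimension.

For $\delta=0$ this is \cite[Theorem~1.6.4]{SV1}. In general, finiteness of the global dimension is \cite[Theorem~1.6.1]{SV1}, applied with $\Delta=\{-\delta\}$. The Cohen--Macaulay property follows from the criterion of \cite[Section~4.4]{SV1}, which asks that $\chi+2\rho$ lie in the interior of $2\Sigma$ for each highest weight $\chi$ of $\End U$. For a summand of $U_\mu^*\otimes U_\nu$ this holds, because $\hat\nu-(\chi+2\rho)$ lies in the convex hull of $W\hat\mu$.

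\begin{prop}\label{prop.simple}
For each admissible $\mu$ there is a bounded complex $S_\mu$, whose terms are finite sums of admissible bundles, with the following properties. Let $\nu$ be admissible.
\begin{enumerate}
\item $\RHom(P_\nu,S_\mu)$ is $\C$ if $\nu=\mu$, and zero otherwise.
\item $\RHom(S_\mu,P_\nu)=0$ unless $\nu=\mu-N\kappa$.
\item $S_\mu$ has the form $P_{\mu-N\kappa}\to\dots\to P_\mu$, and all the other bundles in it have degree strictly between $\mu(e)-N$ and $\mu(e)$.
\item $S_\mu$ is exact away from $\cN$.
\end{enumerate}
Moreover, the invariant local cohomology $H^*_\cN(V,P_\mu^\vee\otimes P_\nu)^G$ vanishes unless $\nu(e)-\mu(e)\le-N$.
\end{prop}

\begin{proof}
The algebra $\Lambda$ is graded by the characters of $G/H$, and the admissible bundles correspond to its indecomposable graded projective modules. Let $S_\mu$ correspond to the minimal resolution of the simple quotient of $P_\mu$. Then (1) is clear. The augmentation ideal of $R$ acts on $S_\mu$ by null-homotopic maps, which gives (4).

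By (B2) the volume form on $V$ descends to a generator of $\omega_R$, of degree $N$. Since $\Lambda$ is Cohen--Macaulay and is the endomorphism ring of a reflexive module, the trace form gives an isomorphism of graded bimodules $\RHom_R(\Lambda,R)\cong\Lambda$. So for a simple module $S$, local duality gives
$$\RHom_\Lambda(S,\Lambda)\cong\RHom_R(S,R)\cong S^*(N)[-\dim R].$$
This proves (2). It also shows that the dual of $S_\mu$ is, up to shift, the minimal resolution of a simple module over the opposite algebra. Minimality of $S_\mu$ and of its dual give the two bounds in (3). Finally, local duality identifies the local cohomology in question with the dual of $\Hom(P_{\nu+N\kappa},P_\mu)$.
\end{proof}

We choose these complexes so that $S_{\mu+\kappa}=S_\mu\otimes\kappa$.

\subsection{Crossing a wall}\label{sec.wall}

Now take a self-dual model and a facet normal $\lambda$. Let $J_+$, $J_0$ and $J_-$ be the sets of $j$ for which $\lambda(\ell_j)$ is positive, zero and negative. Put $\kappa_\pm=\sum_{j\in J_\pm}N_j\kappa_j$, so that $\kappa_++\kappa_-\in M$ by \eqref{eq.CY}. For admissible $\mu$ we define
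$$K^\lambda_\mu=\Big(\boxtimes_{j\in J_+}S_{\mu_j}\Big)\boxtimes\Big(\boxtimes_{j\notin J_+}P_{\mu_j}\Big).$$

Suppose that $\theta$ lies on exactly one wall, with normal $\lambda$. For each generator $P_\mu$ of $\cW_\theta$, the point $\theta+\deg\mu$ lies in the facet of $\nabla$ where $\lambda$ is maximal, or in the opposite facet, or in the interior $\nabla^\circ$. We call $P_\mu$ \emph{top}, \emph{bottom} or \emph{inner} accordingly. Let $\cW_-$ and $\cW_+$ be the windows on the two sides of the wall, where $\lambda(\theta)$ is smaller and larger respectively. Then $\cW_-$ is generated by the top and inner bundles, and $\cW_+$ by the inner and bottom bundles.

\begin{lem}\label{lem.wall}
Let $P_\mu$ be a top bundle. Then $K^\lambda_\mu$ has $P_\mu$ at one end and the bottom bundle $P_{\mu-\kappa_+}$ at the other, and all the other bundles in it are inner. Also $\RHom(\cW_+,K^\lambda_\mu)=0$.
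\end{lem}

\begin{proof}
Applying \eqref{eq.CY} to each line on which $\lambda$ is non-zero, we find
\begin{equation}\label{eq.facet}
\nabla=\nabla_0+\sum_{j\in J_+}[-\tfrac12,\tfrac12]\,d_j,\qquad\text{where}\quad\nabla_0=\sum_{j\in J_0}[-\tfrac14,\tfrac14]\,d_j .
\end{equation}
The top facet is $\nabla_0+\frac12\sum_{J_+}d_j$. By Proposition~\ref{prop.simple}(3), a bundle in $K^\lambda_\mu$ has degree $\deg\mu-\sum_{J_+}\epsilon_jd_j$ with $\epsilon_j\in[0,1]$, so it lies in $\cW_\theta$. It is top only if every $\epsilon_j=0$, and bottom only if every $\epsilon_j=1$. Each of these happens exactly once.

If $\RHom_{\tilde G}(P_\nu,K^\lambda_\mu)\neq0$, then $\nu_j=\mu_j$ for $j\in J_+$, and $\nu_j(e_j)\le\mu_j(e_j)$ for the other $j$. Hence $\lambda(\deg\nu)\ge\lambda(\deg\mu)$, so $P_\nu$ is neither inner nor bottom.
\end{proof}

Applying the lemma to $-\lambda$, we get a second complex $K^{-\lambda}_{\mu+\kappa_-}$ joining $P_\mu$ to a bottom bundle through inner ones. These are the two complexes that we saw in Section~\ref{sec.rodland}.

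\section{Fayet--Iliopoulos parameter spaces}\label{sec.FI}

\subsection{Heights}

\begin{lem}\label{lem.height}
For any block, $-dY/2\pi$ is a $W$-equivariant bijection from $\fh$ to the interior of $\Sigma$. If $\mu$ is admissible, then $Y+2\pi\hat\mu$ tends to $-\infty$ at least linearly, and has a unique maximum $s_\mu$. We have
\begin{align}
c(\mu)&=-\sum_\beta m_\beta\log|\beta(e+is_\mu)|\label{eq.c1}\\
&=\max_\phi\sum_a2m_a\log\cos\pi\phi_a\ -\ \sum_\beta m_\beta\log m_\beta,\label{eq.c2}
\end{align}
where $\phi$ ranges over the polytope
$$\Pi_\mu=\big\{\phi\ :\ |\phi_a|\le\tfrac12,\ \textstyle\sum_a\phi_ab_a=\hat\mu\big\}.$$
At every point of $\Pi_\mu$, those $b_a$ for which $|\phi_a|<\frac12$ span $\fh^*$.
\end{lem}

\begin{proof}
We compute
$$dY(s)=-2\sum_ab_a\arctan\frac{b_a(s)}{m_a},\qquad Y(s)=\sum_\beta m_\beta\log|\beta(e+is)|+\langle dY(s),s\rangle .$$
So $Y$ is strictly concave, and $-dY/2\pi$ takes values in the interior of $\Sigma$. Also $Y(s)=-\pi\sum|b_a(s)|+O(\log|s|)$ at infinity. Thus for any interior point $y$, the function $Y+2\pi y$ tends to $-\infty$ at least linearly and has a unique critical point. This proves everything up to \eqref{eq.c1}.

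Define $\phi_a\in(-\frac12,\frac12)$ by $m_a\tan\pi\phi_a=b_a(s_\mu)$. Then $\phi\in\Pi_\mu$, and these equations are the Lagrange conditions for the concave function in \eqref{eq.c2}, so $\phi$ is its maximum. Since $|m_a\pm ib_a(s_\mu)|=m_a/\cos\pi\phi_a$, the two formulas agree.

Finally, suppose that at some $\phi\in\Pi_\mu$ all the $b_a$ with $|\phi_a|<\frac12$ vanish on some $s\neq0$. Whenever $b_a(s)\neq0$, replace $\phi_a=\pm\frac12$ by $\frac12\operatorname{sign}b_a(s)$. This changes $\sum\phi_ab_a$ by a weight and moves it onto $\partial\Sigma$, contradicting (B3).
\end{proof}

\subsection{The Coulomb branch}

For a model with one parameter, physics predicts \cite{HT} that $t$ is singular when the Coulomb branch equation
\begin{equation}\label{eq.coulomb}
\sum_\beta\beta\log\beta(\sigma)+t+2\pi i(\mu+\rho+\delta)=0\quad\text{in }\ft_\C^*
\end{equation}
has a solution. Here $\mu$ may be any weight of $G$, and no root or weight of $V$ may vanish at $\sigma\in\ft_\C$. We won't need this prediction, but it does agree with our recipe.

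\begin{prop}
If $A$ has rank one, then \eqref{eq.coulomb} has a solution if and only if $t\notin\tilde\cF$.
\end{prop}

\begin{proof}
The branches of the logarithms can be absorbed into $\mu$. Let $\tau$ be the component of $\sigma$ in $\fa_\C=\C$. If $\tau=0$, then no $H_j$ is trivial, and the $\fh_j$ component of the equation puts the vertices of $\Sigma_j$ in the coset excluded by (B3). So $\tau\neq0$, and we can write $\sigma=\sum\ell_j\tau\,(e_j-is_j)$ with $s_j\in\fh_{j,\C}$.

Dropping the index $j$, the $\fh_j$ component of the equation is
$$\sum_ab_a\log\frac{m_a-ib_a(s)}{m_a+ib_a(s)}+2\pi i\hat\mu=0 .$$
Take its real part and evaluate on $\Im s$. The $a$th term is positive unless $b_a(\Im s)=0$, so $s$ must be real. With principal logarithms, the equation now says that $dY(s)+2\pi\hat\mu=0$. By Lemma~\ref{lem.height}, a solution off the root hyperplanes exists exactly when $\hat\mu$ is a $W$-regular point of $\Sigma$. After applying $W$, this means that $\mu$ is admissible and $s=s_\mu$.

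By \eqref{eq.c1} and \eqref{eq.CY}, the remaining component of the equation is
$$t\equiv h(\mu)+\pi i\sum_{d_j>0}d_j-2\pi i\deg\mu\pmod{2\pi i\Z}.$$
These are exactly the points $\cH_{\lambda,\mu}$.
\end{proof}

\subsection{Results for some examples}

\begin{eg}
Combine Example~\ref{eg.blocks}(2) with $nk$ copies of the character $\kappa^{-1}$. By \eqref{eq.c2} the singular points are
$$e^t=\pm\prod_{i=1}^k\Big(2\cos\frac{\pi y_i}n\Big)^n,$$
for integers $n/2>y_1>\dots>y_k>0$, with a sign determined by the parity of $\sum y_i$. The case $k=1$, $n=7$ is Section~\ref{sec.rodland}.
\end{eg}

\begin{eg}
Take $k+1$ models with one parameter each, having singular sets $D_0,\dots,D_k\subset\C^*$. Form their product, and let $A\subset(\C^*)^{k+1}$ be the subtorus on which the co-ordinates multiply to $1$. Then
$$\cF=\big\{(\zeta_0\!:\dots:\!\zeta_k)\ :\ \zeta_i\neq0,\text{ and the sets }\zeta_iD_i^{-1}\text{ are pairwise disjoint}\big\}.$$
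So $\pi_1(\cF)$ is a group of pure braids of rigid clusters of points in $\C^*$, taken modulo overall scaling. If each factor is $\C^*$ acting with weights $(1,-1)$, the clusters are single points and we recover the ambient space of \cite{DS}.
\end{eg}

\subsection{Large-radius limits}\label{sec.LR}

Let $C\subset\fa^*$ be a chamber for the linear hyperplanes $\lambda^\perp$. A semi-invariant function for a character of $A$ is a sum of products of homogeneous $H_j$-invariants. So the semistable locus for characters in $C$ is
$$V^{ss}=\big\{v\in V\ :\ C\text{ meets the cone spanned by }\{\ell_j:v_j\notin\cN_j\}\big\}.$$
Note that such a cone contains $C$ if it meets it. The phase is $X_C=[V^{ss}/G]$. Its \emph{large-radius region} is
$$\Omega_C+2\pi i\fa^*\subset\tilde\cF,\qquad\text{where}\quad\Omega_C=\bigcap_\mu\big(C+h(\mu)\big).$$

\section{Fundamental group actions}\label{sec.actions}

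All categories in this section are dg categories, and all limits are homotopy limits. Let $\cM$ be the thick subcategory generated by all the admissible bundles on $V$.

\subsection{A vanishing lemma}

Mark finitely many points on each factor of $\R^p$. This cuts $\R^p$ into cells, and we order them by declaring a cell to be smaller than any cell whose closure contains it. A diagram of complexes on this poset is the same as a complex of sheaves which is constant on the cells. For an open union of cells $O$, we write $\C_O$ for the constant sheaf on $O$ extended by zero.

If $\Omega\subset\fa^*$ is non-empty, convex and open, we write $\lim_\Omega$ for the limit over the cells that meet $F=Q^{-1}(\Omega)$. On complexes, this is sheaf cohomology over $F$. It commutes with direct sums, since the poset is finite. Below, `built from' means obtained using shifts, cones and direct sums.

\begin{lem}\label{lem.vanish}
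Let $k\in\R^p$ satisfy $Q(k)\in2\nabla^\circ$. For each $j$, suppose we have a map $E_j\to\cE_j$ of diagrams on $\R$, with $E_j$ constant, whose cone is
\begin{itemize}
\item built from sheaves $\C_{(-\infty,x)}$ if $k_j\ge0$,
\item acyclic if $-N_j<k_j<0$, and
\item built from sheaves $\C_{(x,\infty)}$ if $k_j\le-N_j$.
\end{itemize}
Then $\bigotimes E_j\to\lim_\Omega\boxtimes\,\cE_j$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Since $F$ is contractible, we must show that $\lim_\Omega$ kills the cone of $\boxtimes E_j\to\boxtimes\cE_j$. This cone is built from sheaves $\C_O$, where $O$ is defined by a non-empty set of inequalities. Each inequality is either an upper bound on some $x_j$ with $k_j\ge0$, or a lower bound on some $x_j$ with $k_j\le-N_j$.

Since $\sum d_j=0$, the set $2\nabla^\circ$ is the image under $Q$ of $\prod(-N_j,0)$. Choose $k'$ in this product with $Q(k')=Q(k)$, and put $v=k'-k$. Then $v_j<0$ when $k_j\ge0$, and $v_j>0$ when $k_j\le-N_j$. The set $F$ is a union of lines parallel to $v$. Each of these meets $F-O$ in a closed half-line, whose endpoint varies continuously. So $F$ deformation retracts onto $F-O$, and
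$$\lim\nolimits_\Omega\C_O=H^*(F,F-O)=0.\qedhere$$
\end{proof}

\subsection{Intermediate phases}\label{sec.intermediate}

For the $j$th block, let $\cB_j$ be the dg category whose objects are the complexes $P_\mu$ and $S_\mu$, for admissible $\mu$. For $x\in\R$, let $\cB_j(x)$ be its Drinfeld quotient \cite{Dr} by the objects
$$\{S_\mu:h_j(\mu)<x\}\ \cup\ \{P_\mu:h_j(\mu)>x\}.$$
We'll say that these objects are \emph{killed at $x$}. The quotient is formed by freely adjoining a contraction of each killed object, so it is strictly functorial in the set of killed objects.

For $x\in\R^p$, let $\cM(x)$ be the category of perfect modules over $\bigotimes\cB_j(x_j)$. When working $G$-equivariantly, we first pass to the orbit category for $M$, as in \eqref{eq.orbit}. Mark the heights on each factor of $\R^p$. Being killed is an open condition, so the $\cM(x)$ form a diagram on the poset of cells, and they receive compatible functors from $\cM$. This gives a functor
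$$\cM\longrightarrow\cC_\Omega:=\lim\nolimits_\Omega\cM(x).$$

\begin{prop}\label{prop.intermediate}
Let $\Omega\subset\fa^*$ be non-empty, convex and open.
\begin{enumerate}
\item If $\lambda(\xi)>\lambda(h(\mu))$ for all $\xi\in\Omega$, then $K^\lambda_\mu$ maps to zero in $\cC_\Omega$.
\item If $\theta$ lies in an alcove, then $\cW_\theta\to\cC_\Omega$ is fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $Q(x)\in\Omega$ then $\sum_j\lambda(\ell_j)\big(x_j-h_j(\mu_j)\big)>0$, so some term is positive. If that term has $j\in J_+$ then $S_{\mu_j}$ is killed at $x_j$. If it has $j\in J_-$ then $P_{\mu_j}$ is killed at $x_j$. Either way $K^\lambda_\mu$ is zero in $\cM(x)$.

(2) Take generators $P_\mu$ and $P_\nu$ of $\cW_\theta$, and put $k_j=\nu_j(e_j)-\mu_j(e_j)$. Then $Q(k)\in2\nabla^\circ$, and this remains true if we add an element of $M$ to $\nu$. So by \eqref{eq.orbit} we can work $\tilde G$-equivariantly. Morphisms in a limit of categories are the limit of the morphisms. Hence it's enough to check the hypothesis of Lemma~\ref{lem.vanish} for the map
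$$\Hom_{\cB_j}(P_{\mu_j},P_{\nu_j})\longrightarrow\Hom_{\cB_j(x)}(P_{\mu_j},P_{\nu_j}).$$
We drop the index $j$.

By the definition of the quotient, the cone of this map has an exhaustive increasing filtration whose graded pieces are sums of diagrams
$$\Hom(E_n,P_\nu)\otimes\Hom(E_{n-1},E_n)\otimes\dots\otimes\Hom(P_\mu,E_1)\otimes\C_O\,[n],\qquad n\ge1 .$$
Here $E_1,\dots,E_n$ are objects of $\cB$, and $O\subset\R$ is the set on which all of them are killed. Suppose such a diagram is not acyclic. By Proposition~\ref{prop.simple}(1) and (2), a bundle $P$ and a complex $S$ have non-zero $\RHom$, in either direction, only if their heights are equal. In that case they are never killed together. So there are two possibilities.
\begin{itemize}
\item All the $E_i$ are bundles. Then $O$ has the form $(-\infty,x)$. Degrees weakly increase along the chain, so $k\ge0$.
\item All the $E_i$ are complexes $S$. Then $O$ has the form $(x,\infty)$, and we must have $E_1=S_\mu$ and $E_n=S_{\nu+N\kappa}$. By Proposition~\ref{prop.simple}(1) and (3), degrees weakly decrease along the chain, so $k\le-N$.
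\end{itemize}
This is the required hypothesis.
\end{proof}

\subsection{The local system}

\begin{thm}\label{thm.local}
There is a local system of categories $\cD$ on $\tilde\cF$ with the following properties.
\begin{enumerate}
\item Over the set where $\theta$ lies in a given alcove, $\cD$ is constant with fibre $\cW_\theta$.
\item Suppose that $\xi+2\pi i\theta\in\tilde\cF$, with $\theta$ on exactly one wall. Transport through this point from $\cW_-$ to $\cW_+$ fixes the inner bundles. Up to shift, it sends a top bundle $P_\mu$ to the complex obtained by deleting $P_\mu$ from
$$K^\lambda_\mu\ \text{ if }\lambda(\xi)>\lambda(h(\mu)),\qquad\qquad K^{-\lambda}_{\mu+\kappa_-}\ \text{ if }\lambda(\xi)<\lambda(h(\mu)).$$
\item $\cD$ descends to $\cF$, with the deck transformations acting by tensoring with line bundles.
\end{enumerate}
\end{thm}

\begin{proof}
A \emph{box} is a subset $B=\Omega+2\pi i\Theta$ of $\tilde\cF$, where $\Omega$ and $\Theta$ are non-empty, convex and open. By Proposition~\ref{prop.intermediate}(2), the window of each alcove that meets $\Theta$ embeds in $\cC_\Omega$. We claim that all these windows have the same image.

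Any two such alcoves are joined by a path in $\Theta$ which crosses one wall at a time. So consider one crossing, and let $P_\mu$ be a top bundle there. Since $B$ misses $\cH_{\lambda,\mu}$, the function $\lambda(\xi-h(\mu))$ has constant sign on $\Omega$. By Proposition~\ref{prop.intermediate}(1), the complex named in (2) is zero in $\cC_\Omega$. By Lemma~\ref{lem.wall}, $P_\mu$ therefore lies in the image of $\cW_+$. Hence the image of $\cW_-$ is contained in that of $\cW_+$, and the reverse inclusion follows by symmetry.

Let $\cD(B)$ be this common image. If $B'\subset B$, then restriction $\cC_\Omega\to\cC_{\Omega'}$ commutes with the functors from $\cM$. It induces an equivalence $\cD(B)\to\cD(B')$, because both sides are the image of the window of any alcove meeting $\Theta'$. These equivalences are functorial in inclusions. Boxes are contractible, form a basis of $\tilde\cF$, and are closed under non-empty finite intersections, so we have defined a local system.

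Properties (1) and (2) hold by construction. For (3), choose a splitting of $\Z^p\to X^*(A)$. Tensoring with $m\in\Z^p$ preserves heights, so it acts on every $\cC_\Omega$, and it takes $\cW_{\theta+Q(m)}$ to $\cW_\theta$.
\end{proof}

\subsection{The GIT phases}

\begin{prop}\label{prop.phases}
Let $C$ be a chamber. The restriction functors $\cW_\theta\to\Db(X_C)$, for $\theta$ in any alcove, are fully faithful. They commute with transport inside the large-radius region of $C$. Their common image is the thick subcategory generated by all the admissible bundles, and this is $\Db(X_C)$ if $X_C$ is Deligne--Mumford.
\end{prop}

\begin{proof}
\emph{Full faithfulness.} Mark the origin on each factor of $\R^p$. Let $V_j(x_j)$ be $\varnothing$, $V_j$ or $V_j-\cN_j$, according to whether $x_j$ is negative, zero or positive. Put $V(x)=\prod V_j(x_j)$.

By the last part of Proposition~\ref{prop.simple}, restriction of $\RHom(P_{\mu_j},P_{\nu_j})$ from $V_j$ to $V_j(x_j)$ satisfies the hypothesis of Lemma~\ref{lem.vanish}. So for generators of $\cW_\theta$ we have, equivariantly,
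$$\RHom_V(P_\mu,P_\nu)=\lim\nolimits_C\RHom_{V(x)}(P_\mu,P_\nu).$$
A point $v$ lies in $V(x)$ exactly when all $x_j\ge0$, with equality whenever $v_j\in\cN_j$. Hence for $Q(x)\in C$ we have an open inclusion $\iota_x\colon V(x)\to V^{ss}$. For each $v\in V^{ss}$, the set of $x\in Q^{-1}(C)$ with $v\in V(x)$ is non-empty, convex and relatively closed. It follows that
$$\cO_{V^{ss}}\longrightarrow\lim\nolimits_CR\iota_{x*}\cO_{V(x)}$$
is an isomorphism on every derived fibre, and so is an isomorphism. Thus the limit above computes $\RHom$ on $X_C$.

\emph{Transport.} Take a wall, and choose the sign of $\lambda$ so that $\lambda>0$ on $C$. By Lemma~\ref{lem.wall}, the window on the wall has a semi-orthogonal decomposition into $\cW_+$ and the subcategory generated by the $K^\lambda_\mu$, for top $\mu$. These complexes vanish in $\cC_{\Omega_C}$, so transport from $\cW_-$ is the projection onto $\cW_+$. They also vanish on $X_C$, by Proposition~\ref{prop.simple}(4), because a semistable point has $v_j\notin\cN_j$ for some $j\in J_+$. So the projection commutes with restriction. Every admissible bundle lies in some window, which identifies the image.

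\emph{Generation.} Suppose that $X_C$ is Deligne--Mumford, and let $v\in V^{ss}$. The set $V^{ss}$ is the preimage of an open subset of $V/\!\!/H$, and all its stabilizers are finite. So $Hv$ is closed. By Luna's theorem, the completion of $\C[V]^H$ at the image of $v$ is the ring of $H_v$-invariants on a formal slice. By (B2), the finite group $H_v$ acts on this slice freely in codimension one.

The module defining a non-commutative crepant resolution cannot be given new summands while keeping its endomorphism ring Cohen--Macaulay \cite[Remark~3.6]{SV1}. Comparing with the functions on the slice, we see that every irreducible representation of $H_v$ occurs in some admissible $U_\mu$. Since $V^{ss}/\!\!/H$ is quasi-affine, and admissibility is preserved by characters of $A$, the admissible bundles are compact generators of the quasi-coherent derived category of $X_C$. As $X_C$ is smooth, they generate $\Db(X_C)$.
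\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Analytic continuation}\label{sec.analytic}

We now work $\tilde G$-equivariantly. We'll show that the partition function of $K^\lambda_\mu$ vanishes on the same half-space where $K^\lambda_\mu$ itself vanishes in the intermediate phases.

\subsection{Integrals for a single block}

Fix a block, a number $r>0$, and a $W$-invariant polynomial $f$ on $\fh$. For a complex $E$ of admissible bundles, put
\begin{equation}\label{eq.I}
I_E(u)=\int_{i\zeta\fh}f(x)\,e^{2\pi i\delta(x)}\prod_{\alpha>0}\alpha(x)\sin\pi\alpha(x)\ \ch_E(ue+x)\prod_\beta\Gamma(\beta(ue+x))\,dx .
\end{equation}
Here $\zeta$ is any complex number with $\Re\zeta>0$ and $\Re(u/\zeta)>0$, which ensures that the contour misses the poles.

By the Weyl character formula and $W$-symmetry, for $E=P_\mu$ we may replace everything in front of the Gamma functions by
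\begin{equation}\label{eq.weyl}
e^{2\pi iu\mu(e)}\,g(x)\,e^{2\pi i\hat\mu(x)},
\end{equation}
where $g$ is a fixed constant multiple of $f\prod_{\alpha>0}\alpha$.

The reflection formula and Stirling's formula give
\begin{equation}\label{eq.pair}
|\Gamma(v+z)\Gamma(v-z)|\le C(1+|z|)^{2\Re v-1}e^{-\pi|\Im z|},
\end{equation}
for $v$ in a compact set and $z$ bounded away from the poles. Since $\hat\mu$ lies in the interior of $\Sigma$, the integrand of \eqref{eq.I} decays exponentially. The integral is holomorphic in $\zeta$ and unchanged by positive rescaling of $\zeta$, so it is independent of $\zeta$. Therefore $I_E$ is a holomorphic function on $\C-(-\infty,0]$.

We write $\lesssim$ for an inequality which holds up to a factor of polynomial growth. For $\Re w\ge0$ put $\Phi(w)=|w^we^{-w}|$, with $\Phi(0)=1$. For fixed $m>0$ and real $y$ we have
\begin{equation}\label{eq.Phi}
\Phi(mw)=m^{m\Re w}\,\Phi(w)^m,\qquad\Phi(iy)=e^{-\pi|y|/2}.
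\end{equation}
Also, $\Phi(m+w)$ and $|\Gamma(m+w)|$ both agree with $\Phi(w)$ up to factors of polynomial growth.

\begin{lem}\label{lem.right}
For $\Re w\ge0$ we have
$$|I_{P_\mu}(r+w)|\ \lesssim\ \Phi(w)^N\exp\big(-c(\mu)\Re w-2\pi\mu(e)\Im w\big).$$
\end{lem}

\begin{proof}
Put $u=r+w$, take $\zeta=u$, and write $x=-ius$ with $s\in\fh$. The argument $z=u\,\beta(e-is)$ of each Gamma function satisfies $\Re(z\bar u)=m_\beta|u|^2$. So it lies at distance at least $m_\beta r$ from $(-\infty,0]$, and on this region $|\Gamma(z)|\le C|z^ze^{-z}|$.

We have $\log z=\log u+\log\beta(e-is)$. Since $Y$ is real and even, we deduce
$$\Big|e^{2\pi i\hat\mu(x)}\prod_\beta\Gamma(\beta(ue+x))\Big|\le C\,\Phi(u)^N\exp\Big(\Re u\cdot\big(Y(s)+2\pi\hat\mu(s)\big)\Big).$$
The function $Y+2\pi\hat\mu+c(\mu)$ is non-positive and tends to $-\infty$ at least linearly, and $\Re u\ge r$. Integrating over $s$ gives the result.
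\end{proof}

The next lemma is the heart of the argument. It gives an estimate on the opposite half-plane with the same constant $c(\mu)$.

\begin{lem}\label{lem.left}
The function $I_{S_\mu}$ is entire, and for $\Re w\le0$ we have
$$|I_{S_\mu}(r+w)|\ \lesssim\ \Phi(-w)^{-N}\exp\big(-c(\mu)\Re w-2\pi(\mu(e)-\tfrac N2)\Im w\big).$$
\end{lem}

\begin{proof}
\emph{Step 1: rotating the contour.} Suppose that $\Im u<0$ and $\Re u\ll0$, and let $\zeta$ tend to $-i$. The contours stay bounded away from the poles. By \eqref{eq.pair}, the integrand is uniformly bounded by a large negative power of $1+|x|$. So by dominated convergence we may compute $I_{S_\mu}(u)$ on the real contour $\fh$.

\emph{Step 2: expanding the integrand.} On this contour $|e^{-2\pi i\beta(\sigma)}|=e^{2\pi m_\beta\Im u}<1$, where $\sigma=ue+x$. The reflection formula gives
$$\prod_\beta\Gamma(\beta(\sigma))=(2\pi i)^{\dim V}e^{-\pi iNu}\prod_\beta\frac1{1-e^{-2\pi i\beta(\sigma)}}\ \prod_\beta\frac1{\Gamma(1-\beta(\sigma))}.$$
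The first product on the right is the character of $\C[V]$. Multiplying it by $\ch_{S_\mu}$ gives the series
$$\sum_\nu\chi(P_\nu,S_\mu)\,\ch_{P_\nu}(\sigma),$$
taken over \emph{all} dominant weights $\nu$. This converges absolutely and uniformly in $x$, so we may integrate term by term.

\emph{Step 3: Fourier inversion.} Recall Cauchy's integral
$$\int_{-1/2}^{1/2}\frac{(2\cos\pi\phi)^{-2v}}{\Gamma(1-2v)}\,e^{-2\pi i\phi z}\,d\phi=\frac1{\Gamma(1-v+z)\,\Gamma(1-v-z)},\qquad\Re v<\tfrac12 .$$
It shows that $\prod_\beta\Gamma(1-\beta(\sigma))^{-1}$ is the Fourier transform of a density $\Psi_u$ on $\fh^*$. Explicitly, $\Psi_u$ is the push-forward of
$$\prod_{\bar\beta=0}\frac1{\Gamma(1-m_\beta u)}\ \prod_a\frac{(2\cos\pi\phi_a)^{-2m_au}}{\Gamma(1-2m_au)}\,d\phi$$
from the cube $\{|\phi_a|\le\frac12\}$ along the map $\phi\mapsto\sum\phi_ab_a$. In particular it is supported on $\Sigma$.

Let $D$ be the differential operator $g(\partial/2\pi i)$. By \eqref{eq.weyl} and Fourier inversion, the term indexed by $\nu$ is a multiple of $(D\Psi_u)(\hat\nu)$, so it vanishes unless $\nu$ is admissible. By Proposition~\ref{prop.simple}(1), only $\nu=\mu$ remains. Therefore
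\begin{equation}\label{eq.polytope}
I_{S_\mu}(u)=(2\pi i)^{\dim V}\,e^{2\pi iu(\mu(e)-N/2)}\,(D\Psi_u)(\hat\mu).
\end{equation}

\emph{Step 4: the estimate.} Take a point of $\Pi_\mu$, and let $J$ be the set of $a$ for which $|\phi_a|=\frac12$ there. By the last part of Lemma~\ref{lem.height}, near this point we can choose co-ordinates which include the map to $\fh^*$ and the functions $q_a=2\cos\pi\phi_a$ for $a\in J$. Using a partition of unity, $(D\Psi_u)(\hat\mu)$ becomes a finite sum of integrals over $\Pi_\mu$, in which $D$ does not act on the singular factors $q_a^{-2m_au}$, $a\in J$.

Fix an integer $n>2r\max m_\beta$. Integrate by parts $n$ times in each of these $q_a$, using
$$\frac{q^z}{\Gamma(1+z)}=\partial_q^{\,n}\,\frac{q^{z+n}}{\Gamma(1+z+n)}.$$
There are no boundary terms, since $\Re u\ll0$. The resulting integrals are holomorphic near the half-plane $\Re u\le r$. So \eqref{eq.polytope} extends $I_{S_\mu}$ to an entire function.

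For $u=r+w$ with $\Re w\le0$, the new integrands are
$$\lesssim\ \prod_{\bar\beta=0}\frac1{\Phi(-m_\beta w)}\ \prod_a\frac{(2\cos\pi\phi_a)^{-2m_a\Re w}}{\Phi(-2m_aw)}.$$
By \eqref{eq.Phi} and \eqref{eq.c2}, the maximum of this expression over $\Pi_\mu$ is $\Phi(-w)^{-N}e^{-c(\mu)\Re w}$.
\end{proof}

\subsection{Branes with vanishing central charge}

Return to a self-dual model. Any insertion $f$ is a sum of products of a polynomial $f_0(\tau)$ with invariant polynomials on the $\fh_j$, and we may assume it is one such product. Then
\begin{equation}\label{eq.product}
Z_t(\boxtimes E_j;f)=\int_{i\fa}f_0(\tau)\,e^{t(\tau)}\prod_jI_{E_j}(r_j+\ell_j(\tau))\,d\tau .
\end{equation}
For $E=P_\mu$ and $\tau=i\eta$, Lemma~\ref{lem.right} shows that the integrand is
$$\lesssim\ \exp\Big(-2\pi\Big[(\theta+\deg\mu)(\eta)+\tfrac14\sum_j|d_j(\eta)|\Big]\Big).$$
The proof of that lemma gives the same bound with absolute values taken inside the $s_j$ integrals. So \eqref{eq.Z} converges absolutely to a holomorphic function of $t$ when $\theta+\deg\mu\in\nabla^\circ$.

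On the closed set where $\theta+\deg\mu\in\nabla$, the integrand has polynomial growth. So there \eqref{eq.product} defines a tempered distribution in $\xi$, which depends continuously on $\theta$.

\begin{prop}\label{prop.empty}
Let $\theta$ lie on exactly one wall, and let $P_\mu$ be a top bundle. Then the distribution $Z_{\xi+2\pi i\theta}(K^\lambda_\mu;f)$ vanishes on the half-space $\lambda(\xi)>\lambda(h(\mu))$.
\end{prop}

\begin{proof}
The distribution is defined, by Lemma~\ref{lem.wall}. Put $\tau=i\eta-z\lambda$ with $z\ge0$, and $w_j=\ell_j(\tau)$. Then $\Re w_j\le0$ for $j\in J_+$, and $\Re w_j\ge0$ otherwise. So we can estimate the factors for $J_+$ by Lemma~\ref{lem.left}, and the others by Lemma~\ref{lem.right}.

Take a line spanned by a unit vector $\ell$ with $\lambda(\ell)>0$, and put $w=\ell(\tau)$. The blocks on this line have $\ell_j=\epsilon_j\ell$, where $\epsilon_j=\pm\|\ell_j\|$. By \eqref{eq.Phi}, their $\Phi$ factors multiply to
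$$\Phi(-w)^{-\sum N_j\epsilon_j}\prod_j\|\ell_j\|^{N_j\Re w_j}.$$
The exponent of $\Phi(-w)$ is zero by \eqref{eq.CY}. The remaining factors combine with the $e^{-c(\mu_j)\Re w_j}$ to give $e^{-h_j(\mu_j)\Re w_j}$. Taking all the lines together, we find
$$\Big|e^{2\pi i\theta(\tau)}\prod_jI_{E_j}(r_j+w_j)\Big|\ \lesssim\ e^{z\lambda(h(\mu))}\exp\Big(-2\pi\Big[\theta_0(\eta)+\tfrac14\sum_{j\in J_0}|d_j(\eta)|\Big]\Big),$$
where $\theta_0=\theta+\deg\mu-\frac12\sum_{J_+}d_j$. By \eqref{eq.facet} we have $\theta_0\in\nabla_0$, so the last exponential is at most $1$.

Now let $\psi(\xi)$ be a test function supported where $\lambda(\xi)\ge\lambda(h(\mu))+\varepsilon$. The function $\int\psi(\xi)e^{\xi(\tau)}d\xi$ is entire. For every $n$ it is bounded by a multiple of
$$(1+|\tau|)^{-n}\,e^{-z(\lambda(h(\mu))+\varepsilon)}.$$
So after pairing \eqref{eq.product} with $\psi$, we can move the contour to $i\fa-z\lambda$. The result is $O(e^{-z\varepsilon})$, and letting $z\to\infty$ shows that it is zero.
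\end{proof}

\subsection{Monodromy}

For $\theta$ in an alcove, the group $K_0(\cW_\theta)$ is free on the generating bundles. The lattice $M$ permutes these freely, with finitely many orbits. Let $m\in M$ act on $\C$ by $e^{2\pi i\,m\cdot r}$. Then
$$K_r=K_0(\cD)\otimes_{\Z[M]}\C$$
is a local system of finite-dimensional vector spaces on $\tilde\cF$.

\begin{thm}\label{thm.analytic}
For each insertion $f$ there is a unique map of sheaves
$$Z(-;f)\colon K_r\longrightarrow\cO_{\tilde\cF}$$
which is given by the integral \eqref{eq.Z} over every alcove. These maps are jointly injective. If $\sum N_jr_j<\frac12$, then $K_r$ has non-trivial monodromy around every hyperplane $\cH_{\lambda,\mu}$.
\end{thm}

\begin{proof}
\emph{Existence.} Take a box $B=\Omega+2\pi i\Theta$ and a class in $K_0(\cD(B))$. For each alcove meeting $\Theta$, expand the class in the generators of its window and apply \eqref{eq.product}. This gives a continuous function on the closed alcove, with values in distributions on $\Omega$.

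By Theorem~\ref{thm.local}(2), the expansions for two adjacent alcoves differ by a combination of the complexes named there. By Proposition~\ref{prop.empty}, applied to $\lambda$ or to $-\lambda$, these complexes contribute zero on $\Omega$. So our functions agree at the generic points of each wall in $\Theta$. The alcoves around any point of $\Theta$ are connected by such crossings, so by continuity we obtain a single continuous function $Z$ on $\Theta$.

Inside each alcove $\partial_\theta Z=2\pi i\,\partial_\xi Z$. Since $Z$ does not jump at the walls, this holds in the sense of distributions on all of $B$. These are the Cauchy--Riemann equations, so $Z$ is a holomorphic function on $B$. It is unique because the alcoves are dense, and it factors through $K_r$ by \eqref{eq.periodic}.

\emph{Injectivity.} It is enough to work over one alcove. Suppose a linear combination $E$ of generators has $Z_t(E;f)=0$ for all $t$ and $f$. By Fourier inversion in $\xi$, the integral over the $\fh_j$ directions vanishes for each $\tau\in i\fa$. Compute this integral using $\zeta=1$ in \eqref{eq.I}. Omitting $f$, the integrand is $W$-invariant and decays exponentially. Its invariant moments all vanish, hence so do all its moments, and so it is zero. Thus $\ch_E$ vanishes on $\sum r_je_j+i\ft$. Distinct $M$-orbits of generators give distinct irreducible characters of $G$, so $E=0$ in $K_r$.

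\emph{Monodromy.} Choose a generic point of $\cH_{\lambda,\mu}$ at which $P_\mu$ is a top bundle. Consider the small loop which crosses from $\cW_-$ to $\cW_+$ with $\lambda(\xi)>\lambda(h(\mu))$, and returns with $\lambda(\xi)<\lambda(h(\mu))$. It fixes the inner bundles. Modulo these, Theorem~\ref{thm.local}(2) shows that it acts by
$$[P_\mu]\ \mapsto\ \pm[P_{\mu-\kappa_+}]\ \mapsto\ \pm[P_{\mu-\kappa_+-\kappa_-}]=\pm\exp\Big(-2\pi i\sum_{j\notin J_0}N_jr_j\Big)[P_\mu].$$
This eigenvalue is not real, so the monodromy is non-trivial.
\end{proof}

By \eqref{eq.periodic}, the maps $Z(-;f)$ are compatible with the deck transformations, up to the scalars $e^{2\pi i\,m\cdot r}$. This completes the proof of Theorem~\ref{B}.

\appendix
\section{List of notations}\label{sec.notation}

\begin{center}
\begin{tabular}{lll}
$\kappa$, $e$, $N$ & character, central cocharacter and total degree of a block & \S\ref{sec.construction}\\
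$\Sigma$, $\hat\mu$ & zonotope of a block, and the shifted weight $\bar\mu+\rho+\delta$ & \S\ref{sec.construction}\\
$\ell_j$, $d_j$, $Q$, $M$ & charges under $A$, the charge map and its lattice of relations & \S\ref{sec.construction}\\
$\nabla$, $\cW_\theta$ & window polytope and window & \S\ref{sec.construction}\\
$c(\mu)$, $h(\mu)$ & critical value and height & \S\ref{sec.recipe}\\
$\cF$, $\tilde\cF$ & FI parameter space and its periodic cover & \S\ref{sec.recipe}\\
$Z_t(E;f)$ & hemisphere partition function & \eqref{eq.Z}\\
$S_\mu$, $K^\lambda_\mu$ & resolution of a simple module, and wall-crossing complex & \S\ref{sec.windows}\\
$X_C$, $\cC_\Omega$ & GIT phase and intermediate phase & \S\ref{sec.LR}, \S\ref{sec.intermediate}
\end{tabular}
\end{center}

\end{document}
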